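\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Isometries of sliced Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the isometries of the sliced Wasserstein spaces $\SW_{p,q}(\Rn)$ for all $n\ge2$, $1\le p<\infty$ and $1\le q\le\infty$. This covers the usual sliced distance ($q=p$) and the max-sliced distance ($q=\infty$). For $p\neq2$ the space is isometrically rigid. For $p=2$ the additional isometries are generated by the reflection of each measure in its barycenter if $q\ne2$, and by the orthogonal maps around the barycenter if $q=2$.
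\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $1\le p<\infty$, and let $\mathcal P_p(\Rn)$ be the set of Borel probability measures on $\Rn$ with finite $p$-th moment. The Wasserstein distance $d_{\cW_p}(\mu,\nu)$ is the infimum of $(\E|Y-Z|^p)^{1/p}$ over random vectors $Y$ and $Z$ with laws $\mu$ and $\nu$, and $\cW_p(\Rn)$ denotes the resulting metric space. Sliced distances compare two measures through their one-dimensional projections. We write $x_\theta=\langle x,\theta\rangle$, and we let $\mu_\theta$ be the law of $Y_\theta$. If $\sigma$ is the uniform probability measure on the unit sphere $S\subset\Rn$ and $1\le q\le\infty$, then
$$
d_{p,q}(\mu,\nu)=\big\|\theta\mapsto d_{\cW_p}(\mu_\theta,\nu_\theta)\big\|_{L^q(\sigma)}
$$
is a metric on $\mathcal P_p(\Rn)$. We call $\SW_{p,q}(\Rn)=(\mathcal P_p(\Rn),d_{p,q})$ a sliced Wasserstein space. The choice $q=p$ gives the sliced distance of \cite{RPDB,Bon}, and $q=\infty$ gives the max-sliced distance of \cite{Des}. Both are widely used in place of $d_{\cW_p}$ in imaging and statistics. The two-parameter family was studied by Kitagawa and Takatsu \cite{KT}.

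Throughout the paper, an isometry is a distance-preserving bijection. Every Euclidean isometry $\psi$ acts on measures by the push-forward $\psi_\#$, which preserves both $d_{\cW_p}$ and $d_{p,q}$. Such isometries are called trivial, and a space of measures having no others is called isometrically rigid.

For the classical distance, the rigidity problem is well understood. Kloeckner \cite{K} found that $\cW_2(\Rn)$ is not rigid. Let $m=m_\mu$ be the barycenter of $\mu$, and for $O\in O(n)$ set
$$
\cR_O(\mu)=\big(y\mapsto m+O(y-m)\big)_\#\mu .
$$
For $n\ge2$, these maps and the trivial isometries generate the isometry group of $\cW_2(\Rn)$. On the real line there is in addition an exotic flow, which changes the shapes of measures. Geh\'er, Titkos and Virosztek \cite{GTV1,GTV2} proved that $\cW_p(\Rn)$ is rigid for every $p\ne2$, and Balogh, Str\"oher, Titkos and Virosztek \cite{BSTV} extended this to strictly convex $C^2$ norms. Rigidity under curvature assumptions was shown by Bertrand and Kloeckner \cite{BK} and by Santos-Rodr\'iguez \cite{SR}. More recently, Lenze \cite{L} treated quadratic Wasserstein spaces over general Riemannian manifolds. For wider classes of base spaces, see \cite{BSTV2,MC}.

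These results do not apply to sliced spaces, whose geometry is quite different. For instance, if $n\ge2$ then $\SW_{2,2}(\Rn)$ embeds isometrically in a Hilbert space, but it is not a length space, as Park and Slep\v cev showed \cite{PS}; see also \cite{KT}. For $n=1$ the sliced and classical distances coincide. For $n\ge2$ the isometry group of $\SW_{p,q}(\Rn)$ has, to our knowledge, not been determined for any pair $(p,q)$. In this paper we determine it for all pairs. Our first result is the following.

\begin{theorem}\label{thm1}
Let $n\ge2$, $1\le q\le\infty$ and $p\in[1,\infty)$ with $p\ne2$. Then $\SW_{p,q}(\Rn)$ is isometrically rigid.
\end{theorem}

The proof has three steps. First we characterize Dirac masses by a metric property, so that we may assume that an isometry fixes them. Next we show that an isometry fixing all measures supported on two points is the identity. For this we split a Dirac mass into two nearby atoms and invert the cosine transform, which separates the contributions of the individual directions $\theta$. Finally, we recover a two-point measure from its potential, that is, from its distances to Dirac masses. The metric property in the first step and the use of potentials come from the classical setting \cite{GTV2,BSTV}.

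For $p=2$ rigidity fails, and the size of the isometry group depends on $q$.

\begin{theorem}\label{thm2}
Let $n\ge2$ and $1\le q\le\infty$. The isometries of $\SW_{2,q}(\Rn)$ are exactly the maps $\psi_\#\circ\cR_O$, where $\psi$ is a Euclidean isometry and
$$
O\in\{I,-I\}\quad\text{if }q\ne2,\qquad\qquad O\in O(n)\quad\text{if }q=2 .
$$
\end{theorem}

Thus $\SW_{2,2}(\Rn)$ has the same isometries as $\cW_2(\Rn)$, while for the quadratic max-sliced distance the trivial isometries form a subgroup of index two. Kloeckner's exotic flow never occurs, although $d_{2,q}$ is built from copies of $\cW_2(\R)$.

Section \ref{sec:dirac} deals with Dirac masses and barycenters. In Section \ref{sec:upgrade} we pass from two-point measures to arbitrary ones. In Section \ref{sec:two} we prove Theorem \ref{thm1}, first for $p=1$ and then for $p>1$, and afterwards Theorem \ref{thm2}.

\section{Metric characterization of Dirac masses and barycenters}\label{sec:dirac}

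From now on $n\ge2$ and $d=d_{p,q}$. For $\theta\in\Rn$, let $Q_\mu(\theta)=Q_\mu(\theta,\cdot)\in L^p(0,1)$ be the quantile function of $\mu_\theta$, i.e.\ the nondecreasing function with law $\mu_\theta$. By the one-dimensional theory \cite[Chapter 2]{San},
$$
d_{\cW_p}(\mu_\theta,\nu_\theta)=\|Q_\mu(\theta)-Q_\nu(\theta)\|_p .
$$
The map $\theta\mapsto Q_\mu(\theta)$ is therefore Lipschitz. It is also positively homogeneous, and
\begin{equation}\label{eq:sym}
Q_\mu(-\theta,u)=-Q_\mu(\theta,1-u)\qquad\text{for a.e. }u .
\end{equation}
In particular, the function whose norm defines $d$ is even and continuous. We have $d\le d_{\cW_p}$, so sets which are dense in $\cW_p(\Rn)$ are dense in $\SW_{p,q}(\Rn)$. For measures supported on a common line we have $d=c_q\,d_{\cW_p}$, where $c_q=\|\theta_1\|_{L^q(\sigma)}$.

The following criterion is known for $d_{\cW_p}$, see \cite[Lemma 3.5]{GTV2} and \cite[Section 2]{BSTV}.

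\begin{proposition}\label{prop:dirac}
For $\mu\in\SW_{p,q}(\Rn)$ the following are equivalent:
\begin{enumerate}
\item $\mu$ is a Dirac mass.
\item For every $\nu\ne\mu$ there is $\eta\ne\nu$ with $d(\mu,\eta)=d(\mu,\nu)+d(\nu,\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\mu=\delta_x$, let $\eta$ be the image of $\nu$ under $y\mapsto2y-x$. Then $Q_\eta(\theta)=2Q_\nu(\theta)-x_\theta$, and (2) follows.

Suppose that $\mu$ is not a Dirac mass. We may assume that $m_\mu=0$, and we take $\nu=\delta_0$. Given $\eta\neq\delta_0$, put
$$
f(\theta)=\|Q_\mu(\theta)\|_p,\qquad g(\theta)=\|Q_\eta(\theta)\|_p,\qquad h(\theta)=\|Q_\mu(\theta)-Q_\eta(\theta)\|_p .
$$
We claim that $h<f+g$ wherever $fg>0$. If $p>1$, equality would make $Q_\mu(\theta)$ a negative multiple of $Q_\eta(\theta)$. Both functions are nondecreasing, so they would be constant. Since $Q_\mu(\theta)$ has mean zero, this contradicts $f(\theta)>0$. If $p=1$, equality would give $Q_\mu(\theta)Q_\eta(\theta)\le0$ almost everywhere. Now $Q_\mu(\theta)$ is negative near $0$ and positive near $1$. The nondecreasing function $Q_\eta(\theta)$ would then vanish, contradicting $g(\theta)>0$.

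The functions $f$ and $g$ are nonzero seminorms on $\Rn$, so $fg>0$ almost everywhere on $S$. For $q<\infty$ this gives $\|h\|_q<\|f\|_q+\|g\|_q$. For $q=\infty$, equality would force $f=\max f$, $g=\max g$ and $h=f+g$ at a maximum point of $h$, which the claim excludes. Hence (2) fails.
\end{proof}

Condition (2) is invariant under isometries, and $d(\delta_x,\delta_y)=c_q|x-y|$. This gives the following corollary.

\begin{corollary}\label{cor:dirac}
Every isometry of $\SW_{p,q}(\Rn)$ has the form $\psi_\#\circ\Phi$, where $\psi$ is a Euclidean isometry and $\Phi$ is an isometry fixing every Dirac mass.
\end{corollary}

We call such a $\Phi$ \emph{normalized}. It preserves the \emph{potential}
$$
\cT_\mu(x)=d(\mu,\delta_x),\qquad x\in\Rn,
$$
in the sense that $\cT_{\Phi(\mu)}=\cT_\mu$. Measures supported on at most two points will be written as
$$
\beta(x,h,t)=t\,\delta_{x-h}+(1-t)\,\delta_{x+h},\qquad x,h\in\Rn,\ t\in[0,1].
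$$
Let $s_t$ be the function equal to $-1$ on $(0,t)$ and to $1$ on $[t,1)$. Then
\begin{equation}\label{eq:beta}
Q_{\beta(x,h,t)}(\theta)=x_\theta+h_\theta s_t\qquad\text{whenever }h_\theta\ge0 .
\end{equation}

\begin{lemma}\label{lem:far}
Let $v\in S$. Then $\cT_\mu(Rv)-c_qR\to-c_q\langle m_\mu,v\rangle$ as $R\to\infty$. In particular, the potential determines the barycenter. If $q=\infty$, then for every $t\in[0,1]$,
\begin{equation}\label{eq:far}
\lim_{R\to\infty}\big(d(\mu,\beta(0,Rv,t))-R\big)=-\int_0^1s_t\,Q_\mu(v).
\end{equation}
\end{lemma}

\begin{proof}
For $f\in L^p(0,1)$, differentiation of $\int|1-\eps s_tf|^p$ at $\eps=0$ gives
\begin{equation}\label{eq:gateaux}
\|Rs_t-f\|_p=R-\int_0^1s_tf+o(1)\qquad(R\to\infty).
\end{equation}
Let $q<\infty$ and $m=m_\mu$. The difference $\|Rv_\theta-Q_\mu(\theta)\|_p-|Rv_\theta-m_\theta|$ is bounded uniformly in $R$ and $\theta\in S$. By \eqref{eq:gateaux} it tends to $0$ if $v_\theta\ne0$. Dominated convergence yields $\cT_\mu(Rv)-c_q|Rv-m|\to0$, as required.

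If $q=\infty$, the distance in \eqref{eq:far} is the maximum of $\|Rv_\theta s_t-Q_\mu(\theta)\|_p$ over $\theta\in S$ with $v_\theta\ge0$. Taking $\theta=v$ gives the lower bound in \eqref{eq:far}. A maximizer $\theta=\theta(R)$ satisfies $v_\theta\ge1-O(1/R)$, so it tends to $v$. Hence the maximum equals
$$
\|Rv_\theta s_t-Q_\mu(v)\|_p+o(1)=Rv_\theta-\int_0^1s_tQ_\mu(v)+o(1),
$$
and $v_\theta\le1$ gives the upper bound. The first assertion is the case $t=0$.
\end{proof}

\section{Upgrading from two-point measures}\label{sec:upgrade}

The aim of this section is the following statement, which holds for all exponents.

\begin{proposition}\label{prop:upgrade}
An isometry $\Phi$ of $\SW_{p,q}(\Rn)$ which fixes every measure supported on at most two points is the identity.
\end{proposition}

We use Aleksandrov's theorem on the cosine transform \cite[Section 3.5]{Sch}: if $f\in L^1(\sigma)$ is even and $\int|v_\theta|f(\theta)\,d\sigma(\theta)=0$ for all $v$, then $f=0$ almost everywhere.

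\begin{lemma}\label{lem:cosine}
Let $f\in L^1(\sigma)$. If $\int(v_\theta)_+f\,d\sigma=0$ for all $v\in\Rn$, then the even part of $f$ vanishes. If $\int(v_\theta)_+^2f\,d\sigma=0$ for all $v\in\Rn$, then the odd part of $f$ vanishes.
\end{lemma}

\begin{proof}
For the first statement, add the identities for $v$ and $-v$ and apply Aleksandrov's theorem. For the second, differentiate in $v_i$ and apply the first statement to $\theta_if(\theta)$, for $i=1,\dots,n$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $q<\infty$, and assume that $d(\mu,\beta)=d(\nu,\beta)$ for every measure $\beta$ supported on at most two points. If $p\ne2$, then $\mu=\nu$. If $p=2$, then
\begin{equation}\label{eq:width}
Q_\mu(\theta)+Q_\mu(-\theta)=Q_\nu(\theta)+Q_\nu(-\theta)\qquad\text{for all }\theta\in S .
\end{equation}
If $p=2$, $q\neq2$ and $\mu$ is not supported on an affine hyperplane, then again $\mu=\nu$.
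\end{lemma}

\begin{proof}
By Lemma \ref{lem:far}, the two measures have the same barycenter $m$. For $\eps\ge0$, equation \eqref{eq:beta} shows that the function
$$
F(\eps)=d(\mu,\beta(x,\eps v,t))^q=2\int_{\{v_\theta>0\}}\|Q_\mu(\theta)-x_\theta-\eps v_\theta s_t\|_p^q\,d\sigma(\theta)
$$
does not change when $\mu$ is replaced by $\nu$.

Suppose that $x$ is an atom of neither measure. By Fubini's theorem, for almost every $\theta$ the number $x_\theta$ is an atom of neither $\mu_\theta$ nor $\nu_\theta$. For these $\theta$ the integrand is differentiable at $\eps=0$, even if $p=1$, and its difference quotients are uniformly bounded. With $\phi(r)=\operatorname{sgn}(r)|r|^{p-1}$ we obtain
$$
F'(0)=-2q\int_S(v_\theta)_+\,G_\mu\,d\sigma,\qquad
G_\mu(\theta)=\|Q_\mu(\theta)-x_\theta\|_p^{q-p}\int_0^1s_t\,\phi(Q_\mu(\theta)-x_\theta).
$$
The function $G_\mu$ is bounded by H\"older's inequality, and it does not depend on $v$. By Lemma \ref{lem:cosine}, $G_\mu$ and $G_\nu$ have the same even part. For $t\le1/2$, equation \eqref{eq:sym} shows that the even part of $G_\mu$ is
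$$
\|Q_\mu(\theta)-x_\theta\|_p^{q-p}\int_0^t\Big(\phi\big(Q_\mu(\theta,1-u)-x_\theta\big)-\phi\big(Q_\mu(\theta,u)-x_\theta\big)\Big)\,du .
$$
We let $x$ vary, apply Fubini's theorem, and differentiate in $t$. For $0<u<1/2$, write $A=Q_\mu(\theta,u)$ and $B=Q_\mu(\theta,1-u)$, and let $A',B'$ be the corresponding values for $\nu$. The result is that for almost every $(\theta,u)$ and almost every $\xi\in\R$,
\begin{equation}\label{eq:oneD}
\|Q_\mu(\theta)-\xi\|_p^{q-p}\big(\phi(B-\xi)-\phi(A-\xi)\big)
=\|Q_\nu(\theta)-\xi\|_p^{q-p}\big(\phi(B'-\xi)-\phi(A'-\xi)\big).
\end{equation}

We claim that $B-A=B'-A'$, and that $A=A'$ if $p\ne2$ and $B>A$. For $p=1$ the two sides of \eqref{eq:oneD} are nonzero, up to null sets, exactly on $(A,B)$ and on $(A',B')$, so the claim is clear. For $p>1$ put $\xi=-R$ and let $R\to\infty$. Both norms are $R+m_\theta+o(1)$, so their ratio is $1+o(1/R)$. Moreover,
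$$
\phi(B+R)-\phi(A+R)=(p-1)(B-A)R^{p-2}\Big(1+(p-2)\frac{A+B}{2R}+O(R^{-2})\Big).
$$
Comparing the first two orders in \eqref{eq:oneD} proves the claim. By \eqref{eq:sym} and continuity in $\theta$, the equality $B-A=B'-A'$ is \eqref{eq:width}.

Let $p\ne2$. The difference $B-A$ is nonincreasing in $u$. So for almost every $\theta$ there is $u_0\in[0,1/2]$ such that $Q_\mu(\theta)$ and $Q_\nu(\theta)$ agree almost everywhere outside $(u_0,1-u_0)$, and both are constant on this interval. They also have the same integral, hence they are equal. Thus $d(\mu,\nu)=0$.

Finally, let $p=2$ and $q\ne2$, and assume that no $\mu_\theta$ with $\theta\in S$ is a Dirac mass. Then $B>A$ for small $u$, so \eqref{eq:oneD} and continuity show that $\mu_\theta$ and $\nu_\theta$ have the same variance $V(\theta)$. The function $V$ is even, continuous and positive on $S$. We now take $x=m$ and $0<t<1$, and set $L_\mu(\theta)=\int s_t(Q_\mu(\theta)-m_\theta)$. Then
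$$
F(\eps)=2\int_{\{v_\theta>0\}}\big(V-2\eps v_\theta L_\mu+\eps^2v_\theta^2\big)^{q/2}d\sigma,
$$
and therefore
$$
F''(0)=2q\int_S(v_\theta)_+^2\big(V^{q/2-1}+(q-2)V^{q/2-2}L_\mu^2\big)\,d\sigma .
$$
By the second part of Lemma \ref{lem:cosine},
$$
L_\mu(\theta)^2-L_\mu(-\theta)^2=L_\nu(\theta)^2-L_\nu(-\theta)^2 .
$$
By \eqref{eq:width} we also have $L_\mu(\theta)+L_\mu(-\theta)=L_\nu(\theta)+L_\nu(-\theta)$. This number is positive, since it is the integral of $s_t$ against a nonzero nondecreasing function of mean zero. It follows that $L_\mu=L_\nu$. As $t$ is arbitrary, $Q_\mu=Q_\nu$.
\end{proof}

For $p=q=2$ the second derivative of $F$ carries no information. In this case we use that $\Phi$ preserves all distances, and we work with uniform measures on $N$ points, as is done for the classical distance in \cite{L}.

\begin{proof}[Proof of Proposition \ref{prop:upgrade}]
The measures $\mu$ and $\nu=\Phi(\mu)$ have the same distance to every $\beta(x,h,t)$. If $q=\infty$, then \eqref{eq:far} gives $Q_\mu=Q_\nu$. If $q<\infty$ and $(p,q)\ne(2,2)$, then Lemma \ref{lem:split} shows that $\Phi$ fixes a dense set of measures. It remains to consider $p=q=2$.

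We first show that $\Phi$ fixes each $\mu$ supported on a line. Let $e\in S$ be the direction of the line. For $\theta\perp e$, the right side of \eqref{eq:width} is zero. It is a sum of two nondecreasing functions, so $Q_\nu(\theta)$ is constant. As the barycenters agree, $\nu$ is supported on the same line. Comparing the distances to $\beta(m_\mu,Re,t)$ and expanding the squares in $R>0$, we get $\int s_tQ_\mu(e)=\int s_tQ_\nu(e)$ for all $t$. Hence $\nu=\mu$.

Next, fix $N$ and put $\iota(x)=\frac1N\sum_i\delta_{x_i}$ for $x\in(\Rn)^N$. Let $\mathcal E_N$ be the range of $\iota$. If $\mu\in\mathcal E_N$, then \eqref{eq:width} and monotonicity show that each $Q_\nu(\theta)$ is constant on the intervals $(\frac{i-1}N,\frac iN)$. The coordinate directions show that $\nu$ has finite support. A direction separating its atoms then shows that its weights are multiples of $1/N$. The same applies to $\Phi^{-1}$, so $\Phi(\mathcal E_N)=\mathcal E_N$.

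The map $\iota$ is continuous, and it is proper because $d(\iota(x),\delta_0)^2=|x|^2/(nN)$. Thus it identifies $\mathcal E_N$ with the quotient of $(\Rn)^N$ by permutations. In particular, it is a local homeomorphism from the set $D$ of tuples of distinct points to $\mathcal E_N$. The set $D$ is open, and it is connected since $n\ge2$. For $x\in D$ we have
\begin{equation}\label{eq:local}
\lim_{y,y'\to x,\ y\ne y'}\frac{d(\iota(y),\iota(y'))^2}{|y-y'|^2}=\frac1{nN};
\end{equation}
compare the estimates near discrete measures in \cite{PS}. Indeed,
$$
d_{\cW_2}(\iota(y)_\theta,\iota(y')_\theta)^2\le\frac1N\sum_i(y_i-y_i')_\theta^2,
$$
with equality when the two projected tuples are in the same order. The right side has integral $|y-y'|^2/(nN)$ and is at most $|y-y'|^2/N$. The set of directions in which the orders differ has measure tending to $0$ as $y,y'\to x$. This proves \eqref{eq:local}.

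Let $D_0=\{x\in D:\Phi(\iota(x))=\iota(x)\}$, which is closed in $D$. Near a point $x\in D_0$, the map $f=\iota^{-1}\circ\Phi\circ\iota$ is a homeomorphism between neighbourhoods of $x$. By \eqref{eq:local}, both $f$ and $f^{-1}$ preserve the lengths of curves. So $f$ preserves Euclidean distances near $x$, and it is therefore affine near $x$.

If $x=(t_1e,\dots,t_Ne)\in D$ is collinear, then $x\in D_0$, and $f$ fixes $(t_1'e',\dots,t_N'e')$ for all $(t',e')\in\R^N\times\Rn$ near $(t,e)$. These points lie in no affine hyperplane. Indeed, an equation for such a hyperplane would be a polynomial identity in $(t',e')$, forcing all its coefficients to vanish. So $f$ is the identity near $x$, and $D_0$ has nonempty interior.

At a limit point in $D$ of this interior, the affine map $f$ is the identity on an open set, and hence near that point. So the interior of $D_0$ is closed in $D$, and $D_0=D$. The sets $\iota(D)$, for $N\ge1$, have dense union, which completes the proof.
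\end{proof}

\section{The action of isometries on two-point measures}\label{sec:two}

In this section $\Phi$ is a normalized isometry and $\nu=\Phi(\mu)$. We denote by $Y$ and $Z$ random vectors with laws $\mu$ and $\nu$. The two measures have the same potential and the same barycenter $m$.

By Corollary \ref{cor:dirac}, Proposition \ref{prop:upgrade} and continuity, Theorem \ref{thm1} follows once $\Phi$ fixes every two-point measure $\mu$ with unequal weights. For such a measure we place the origin at the midpoint of the atoms, so that
\begin{equation}\label{eq:setup}
\mu=a\,\delta_{re}+(1-a)\,\delta_{-re},\qquad e\in S,\quad r>0,\quad 0<|m|<r .
\end{equation}
It is enough to prove that
\begin{equation}\label{eq:goal}
\supp\nu\subset\{z,-z\}\quad\text{for some $z$ with }|z|=r .
\end{equation}
Indeed, the nonzero barycenter then forces $z=\pm re$ and determines the weights.

\subsection{First case: $p=1$}

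\begin{proof}[Proof of Theorem \ref{thm1} for $p=1$]
Let $\mu$ be as in \eqref{eq:setup}, and suppose first that $q<\infty$. At $x=\pm re$ we have $\cT_\mu(x)=c_q|x-m|$. Since $\E|x_\theta-Z_\theta|\ge|x_\theta-m_\theta|$ for all $\theta$, and $\cT_\nu(x)=\cT_\mu(x)$, equality holds for all $\theta$. Taking $\theta\perp e$ shows that $Z\in\R e$ almost surely. Taking $\theta=e$ shows that $|Z|\le r$. Now $c_q\E|Z|=\cT_\nu(0)=c_qr$, which gives \eqref{eq:goal}.

Let $q=\infty$. With $U=a(x-re)$ and $V=(1-a)(x+re)$ we have
$$
\cT_\mu(x)=\max_{\theta\in S}\big(|U_\theta|+|V_\theta|\big)=\max\{|U+V|,|U-V|\}.
$$
If $|x|=r$, then $U\perp V$, so $\cT_\nu(x)=|U+V|=|x-m|$. In the direction $\theta$ of $x-m$ this gives $\E|x_\theta-Z_\theta|\le\E(x_\theta-Z_\theta)$. Therefore
$$
\langle x-z,x-m\rangle\ge0\qquad\text{for all }z\in\supp\nu\text{ and }|x|=r .
$$
For $z\ne0$ we choose $x=rz/|z|$. Since $\langle x,x-m\rangle>0$, we get $|z|\le r$. Finally, $\cT_\nu(0)=r$ provides $\theta\in S$ with $\E|Z_\theta|=r$. Hence $Z=\pm r\theta$ almost surely, and \eqref{eq:goal} holds.
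\end{proof}

\subsection{Second case: $p>1$, $p\neq2$}

Here we use the next term in the expansion of the potential at infinity. The following two lemmas also hold for $p=2$.

\begin{lemma}\label{lem:expansion}
Let $p>1$ and $\alpha\ge1$, and let $X\in L^p$ be a real random variable with mean zero. Then
$$
\lim_{|\xi|\to\infty}|\xi|^{2-\alpha}\big(\|\xi-X\|_p^\alpha-|\xi|^\alpha\big)=\frac{\alpha(p-1)}2\,\E X^2\in[0,\infty].
$$
If $\|X\|_{p^*}\le K$, where $p^*=\max\{p,2\}$, then there is $C=C(p,\alpha,K)$ such that
$$
0\le\|\xi-X\|_p^\alpha-|\xi|^\alpha\le C(1+|\xi|)^{\alpha-2}\qquad\text{for all }\xi\in\R.
$$
\end{lemma}

\begin{proof}
Put $g(y)=|1-y|^p-1+py$. Then $0\le g(y)\le C_p(y^2+|y|^{p^*})$, and $g(y)/y^2\to p(p-1)/2$ as $y\to0$. For $\xi\ne0$,
$$
\|\xi-X\|_p^\alpha=|\xi|^\alpha\big(1+\E g(X/\xi)\big)^{\alpha/p},
$$
and $\E g(X/\xi)\to0$ as $|\xi|\to\infty$. Moreover $\xi^2\,\E g(X/\xi)\to\frac{p(p-1)}2\E X^2$. This follows from dominated convergence if $X\in L^2$, and from Fatou's lemma otherwise. The limit formula follows. The upper bound is clear for $|\xi|\le1$. For $|\xi|\ge1$ it follows from $\E g(X/\xi)\le C_p(K^2+K^{p^*})\xi^{-2}$.
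\end{proof}

\begin{lemma}\label{lem:line}
Let $p>1$, let $\mu$ have compact support contained in a line $\ell$, and let $\cT_\nu=\cT_\mu$. Then $\E|Z-m|^2=\E|Y-m|^2$. If $q\ne2$, then $\nu$ is supported on $\ell$.
\end{lemma}

\begin{proof}
We may assume that $m=0$ and $\ell=\R e$ with $e\in S$. If $\nu$ is supported on $\ell$, then $\|R-Z_e\|_p=\|R-Y_e\|_p$ for all $R$, and the second moments agree by Lemma \ref{lem:expansion}. For $q\neq2$ it is therefore enough to locate the support.

Let $q=\infty$, and let $w\in S$ be orthogonal to $e$. By Lemma \ref{lem:expansion} with $\alpha=2$ and homogeneity,
$$
\|Rw_\theta-e_\theta Y_e\|_p^2\le R^2w_\theta^2+Ce_\theta^2\le R^2
$$
for all $\theta\in S$ and all large $R$. Thus $\|R-Z_w\|_p\le\cT_\nu(Rw)\le R=\E(R-Z_w)$. Since $p>1$, this forces $Z_w=0$ almost surely.

Let $q<\infty$. For $v\in S$ we have
\begin{equation}\label{eq:second}
R^{2-q}\big(\cT_\nu(Rv)^q-c_q^qR^q\big)=\int_SR^{2-q}\big(\|Rv_\theta-Z_\theta\|_p^q-|Rv_\theta|^q\big)\,d\sigma(\theta).
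\end{equation}
The integrand is nonnegative. For $v_\theta\ne0$ it tends to $\frac{q(p-1)}2|v_\theta|^{q-2}\,\E Z_\theta^2$ as $R\to\infty$. If $v=e$, the left side has a finite limit, because $\cT_\nu(Re)=c_q\|R-Y_e\|_p$. By Fatou's lemma,
$$
\int_S|e_\theta|^{q-2}\,\E Z_\theta^2\,d\sigma(\theta)<\infty .
$$
In particular $Z\in L^2$. If $q=1$, the weight $|e_\theta|^{-1}$ is not integrable near any point of $S\cap e^\perp$. So the continuous function $\E Z_\theta^2$ vanishes there, and we are done.

If $q>1$ and $R\ge1$, Lemma \ref{lem:expansion} bounds the integrand in \eqref{eq:second} by the integrable function $C\max\{|v_\theta|^{q-2},2^{q-2}\}$. We may thus pass to the limit, for $\nu$ as well as for $\mu$. Let $\Delta$ be the difference of their covariance matrices. Then
$$
\int_S|v_\theta|^{q-2}\langle\Delta\theta,\theta\rangle\,d\sigma(\theta)=0\qquad\text{for all }v\in S .
$$
Under the probability measure proportional to $|v_\theta|^{q-2}d\sigma$, the variable $v_\theta^2$ has the beta distribution with parameters $\frac{q-1}2$ and $\frac{n-1}2$. Its mean is $\frac{q-1}{n+q-2}$. By symmetry around $v$, the mean of $\theta\theta^\top$ is $(I+(q-2)vv^\top)/(n+q-2)$. Hence
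$$
\tr\Delta+(q-2)\langle\Delta v,v\rangle=0\qquad\text{for all }v\in S .
$$
Summing over an orthonormal basis gives $\tr\Delta=0$. If $q\ne2$, it follows that $\Delta=0$, so $\nu$ is supported on $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for $p>1$]
Let $\mu$ be as in \eqref{eq:setup}. By Lemma \ref{lem:line}, $\E|Z|^2=r^2$. As $p\ne2$, the $L^p$ and $L^2$ norms of a random variable agree only if its absolute value is constant.

If $q\ne2$, then $\nu$ is supported on $\R e$, and $\cT_\nu(0)=c_qr$ gives $\|Z_e\|_p=r=\|Z_e\|_2$. This proves \eqref{eq:goal}. If $q=2$, then
$$
\int_S\|Z_\theta\|_p^2\,d\sigma=\cT_\nu(0)^2=\frac{r^2}n=\int_S\|Z_\theta\|_2^2\,d\sigma .
$$
One of the two continuous integrands dominates the other, so they are equal. Hence $|z_\theta|=|z'_\theta|$ for all $\theta$ and all $z,z'\in\supp\nu$. This means that $z'=\pm z$, and \eqref{eq:goal} follows again.
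\end{proof}

\subsection{Third case: $p=2$, $q\ne2$}

We first check that the maps in Theorem \ref{thm2} are isometries. If $\bar\mu$ and $\bar\eta$ are the centered translates of $\mu$ and $\eta$, then
$$
d_{\cW_2}(\mu_\theta,\eta_\theta)^2=(m_\mu-m_\eta)_\theta^2+d_{\cW_2}(\bar\mu_\theta,\bar\eta_\theta)^2 .
$$
The bijection $\cR_O$ leaves the first term unchanged, and it replaces $\theta$ by $O^\top\theta$ in the second. For $O=-I$ the sum is unchanged for each $\theta$. For any $O\in O(n)$ its integral is unchanged.

For the converse we use Kloeckner's parametrization of two-point measures. For $\tau\in\R$, let $X_\tau$ take the value $\exp(\tau)$ with probability $1/(1+\exp(2\tau))$, and the value $-\exp(-\tau)$ otherwise. It has mean $0$ and variance $1$, and $-X_\tau$ has the law of $X_{-\tau}$. Its quantile function $\chi_\tau$ satisfies
\begin{equation}\label{eq:corr}
\int_0^1\chi_\tau\chi_{\tau'}=\exp(-|\tau-\tau'|).
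\end{equation}
Let $\gamma(x,r,\tau,v)$ be the law of $x+rX_\tau v$, where $x\in\Rn$, $r>0$ and $v\in S$. Every measure with exactly two support points has this form. Using the same $X_\tau$ for both measures, we see that
\begin{equation}\label{eq:lip}
d\big(\gamma(x,1,\tau,v),\gamma(x',1,\tau,v')\big)\le|x-x'|+|v-v'| .
\end{equation}

We need the following result of Kloeckner \cite[Section 5]{K}. If an isometry of $\cW_2(\R)$ fixes all Dirac masses, then there is an isometry $\varphi$ of $\R$ such that the law of $y+rX_\tau$ is mapped to the law of $y+rX_{\varphi(\tau)}$, for all $y,r,\tau$. As in \cite[Section 4.3]{BSTV}, the task is to decide which of these maps are compatible with the surrounding space. Here we do so by moving the line.

\begin{proof}[Proof of Theorem \ref{thm2} for $q\ne2$]
The measures supported on a given line form a rescaled copy of $\cW_2(\R)$. This set is complete, hence closed, and the compactly supported measures are dense in it. By Lemma \ref{lem:line}, applied to $\Phi$ and $\Phi^{-1}$, it is mapped onto itself. Thus for each $(x,v)\in\Rn\times S$ there is an isometry $\varphi_{x,v}$ of $\R$ with
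$$
\Phi(\gamma(x,r,\tau,v))=\gamma(x,r,\varphi_{x,v}(\tau),v).
$$
Fix $\tau$ and put $\rho=|x-x'|+|v-v'|$. Using \eqref{eq:lip} twice, we find that $\gamma(x,1,\varphi_{x,v}(\tau),v)$ and $\gamma(x,1,\varphi_{x',v'}(\tau),v)$ are at distance at most $2\rho$. By \eqref{eq:corr},
$$
2c_q^2\Big(1-\exp\big(-|\varphi_{x,v}(\tau)-\varphi_{x',v'}(\tau)|\big)\Big)\le4\rho^2 .
$$
So the function $(x,v)\mapsto\varphi_{x,v}(\tau)$ has zero derivative. Since $\Rn\times S$ is connected, $\varphi_{x,v}=\varphi$ does not depend on $(x,v)$.

The identity $\gamma(x,r,\tau,-v)=\gamma(x,r,-\tau,v)$ shows that $\varphi$ is odd. Hence $\varphi=\pm\mathrm{id}$, and $\Phi$ agrees with $\cR_I$ or with $\cR_{-I}$ on all two-point measures. Proposition \ref{prop:upgrade} finishes the proof.
\end{proof}

\subsection{Special case: $p=q=2$}

Now the potential sees only the barycenter and the total variance, and lines need not be preserved. We characterize two-point measures in another way.

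The map $\mu\mapsto Q_\mu$ is an isometry onto a subset $\mathcal C$ of the Hilbert space $H=L^2(S\times(0,1))$. The normalized isometry $\Phi$ fixes $Q_{\delta_0}=0$, so it preserves inner products. It therefore extends to a linear isometry $U$ of $\overline{\spn}\,\mathcal C$ onto itself. The law of $x+rY$, with $r>0$, corresponds to $Q_{\delta_x}+rQ_\mu$. Hence $\Phi$ commutes with translations and dilations.

Consider the set of two-sided tangent vectors
$$
E_\mu=\big\{\zeta\in H:\operatorname{dist}(Q_\mu+\eps\zeta,\mathcal C)=o(|\eps|)\text{ as }\eps\to0,\ \eps\in\R\big\}.
$$
It lies in $\overline{\spn}\,\mathcal C$, and $U(E_\mu)=E_{\Phi(\mu)}$.

\begin{lemma}\label{lem:tangent}
Suppose that $\mu$ is not a Dirac mass. Then $\mu$ is supported on two points if and only if $\dim\spn E_\mu\le2n$.
\end{lemma}

\begin{proof}
Let $\mu=\beta(x,h,t)$ with $h\ne0$ and $0<t<1$. Any $\zeta\in E_\mu$ is the limit in $H$ of quotients $(Q_{\eta_\eps}-Q_\mu)/\eps$, as $\eps\to0$ from either side. We extend all functions to $\theta\in\Rn$ by positive homogeneity, and we work on the half-space $\Omega=\{h_\theta>0\}$. There $Q_\mu(\theta)$ is constant on $(0,t)$ and on $(t,1)$. On each of these intervals the quotients are nondecreasing for $\eps>0$ and nonincreasing for $\eps<0$. So $\zeta(\theta,\cdot)$ takes constant values $\zeta_0(\theta)$ and $\zeta_1(\theta)$ on them, for almost every $\theta\in\Omega$.

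For every measure $\eta$, the function
$$
\theta\mapsto\int_t^1Q_\eta(\theta,u)\,du=\max\Big\{\int f(y)\,y_\theta\,d\eta(y):0\le f\le1,\ \int f\,d\eta=1-t\Big\}
$$
is convex. For $\eta=\mu$ it is linear on $\Omega$. Thus $\zeta_1$ is a limit in $L^2_{\rm loc}(\Omega)$ both of convex and of concave functions. Its distributional Hessian vanishes, so by homogeneity it is linear. Since $\int_0^1Q_\eta(\theta)$ is always linear in $\theta$, the function $t\zeta_0+(1-t)\zeta_1$ is linear too. By \eqref{eq:sym}, $\zeta$ is determined by the two linear functions $\zeta_0$ and $\zeta_1$. Hence $\dim\spn E_\mu\le2n$.

Now let $\mu$ have at least three support points. We may assume that $m_\mu=0$. Let $\Gamma$ be its covariance matrix, of rank $k\ge1$. For $A\in\R^{n\times n}$ and $b\in\Rn$, the law $\eta_\eps$ of $Y+\eps(AY+b)$ satisfies
$$
Q_{\eta_\eps}(\theta)=Q_\mu(\theta+\eps A^\top\theta)+\eps b_\theta .
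$$
A Lipschitz map from $\Rn$ to a Hilbert space is differentiable almost everywhere \cite[Chapter 6]{BL}. By homogeneity, $Q_\mu$ is differentiable at $\sigma$-almost every $\theta$. Dominated convergence shows that $\eps\mapsto Q_{\eta_\eps}$ has a derivative $\zeta_{A,b}\in E_\mu$ at $\eps=0$.

Define a linear map $M$, with values in pairs of functions on $S$, by
$$
M\zeta(\theta)=\Big(\int_0^1\zeta(\theta,u)\,du,\ 2\int_0^1\zeta(\theta,u)Q_\mu(\theta,u)\,du\Big).
$$
Differentiating the first two moments of $(\eta_\eps)_\theta$ gives
$$
M\zeta_{A,b}(\theta)=\big(b_\theta,\ \langle(A\Gamma+\Gamma A^\top)\theta,\theta\rangle\big).
$$
The second component runs over all quadratic forms vanishing on $\ker\Gamma$. Therefore
$$
\dim M(\spn E_\mu)\ge n+kn-\tbinom k2 .
$$
For $k\ge2$ the right side is at least $3n-1>2n$.

For $k=1$ the right side is $2n$, so it suffices to find a nonzero $\zeta\in E_\mu$ with $M\zeta=0$. Write $Y=Xe$ with $e\in S$. As the support has at least three points, there is a Lipschitz function $g$ such that $g(X)$ is nonzero in $L^2$ and orthogonal to $1$ and $X$. For small $|\eps|$ the function $y\mapsto y+\eps g(y)$ is increasing. So the law of $(X+\eps g(X))e$ corresponds to $Q_\mu+\eps\zeta$, where $\zeta(\theta,u)=e_\theta\,g(Q_\mu(e,u))$ for $e_\theta>0$. This $\zeta$ has the required properties.
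\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $q=2$]
Write $\gamma_{\tau,v}=\gamma(0,1,\tau,v)$ and $\Sigma_\tau=\{\gamma_{\tau,v}:v\in S\}$. The sets $\Sigma_\tau$ with $\tau\ge0$ partition the two-point measures with barycenter $0$ and second moment $1$. By Lemma \ref{lem:tangent}, $\Phi$ maps their union onto itself.

Put $\kappa_\pm(v,w)=\int_S(v_\theta w_\theta)_\pm\,d\sigma$. By \eqref{eq:corr}, for $\tau,\tau'\ge0$ we have
\begin{equation}\label{eq:kernel}
\langle Q_{\gamma_{\tau,v}},Q_{\gamma_{\tau',w}}\rangle_H=\exp(-|\tau-\tau'|)\,\kappa_+(v,w)+\exp(-\tau-\tau')\,\kappa_-(v,w).
\end{equation}
Here $\kappa_+-\kappa_-=\langle v,w\rangle/n$. By the Cauchy--Schwarz inequality $\kappa_++\kappa_-\le1/n$, with equality only for $w=\pm v$. It follows that
\begin{equation}\label{eq:levels}
d(\gamma_{\tau,v},\gamma_{\tau',w})^2\ge\frac2n\big(1-\exp(-|\tau-\tau'|)\big).
\end{equation}
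Equality holds for $w=v$, and if $\tau,\tau'>0$ it holds only then.

Fix $\tau$, and define $\lambda(v)\ge0$ by $\Phi(\gamma_{\tau,v})\in\Sigma_{\lambda(v)}$. By \eqref{eq:lip} and \eqref{eq:levels}, the function $\lambda$ has zero derivative on $S$, so it is constant. The same holds for $\Phi^{-1}$. Thus $\Phi$ permutes the sets $\Sigma_\tau$. The distance between $\Sigma_\tau$ and $\Sigma_{\tau'}$ is a strictly increasing function of $|\tau-\tau'|$. The permutation is therefore an isometry of $[0,\infty)$, and so it is the identity.

For $\tau>0$ we can now write $\Phi(\gamma_{\tau,v})=\gamma_{\tau,f_\tau(v)}$ with a bijection $f_\tau$ of $S$. By the equality case of \eqref{eq:levels}, $f_\tau=f$ does not depend on $\tau$. Taking $\tau'=\tau$ in \eqref{eq:kernel} and varying $\tau$, we see that $f$ preserves both $\kappa_+$ and $\kappa_-$. Hence it preserves inner products, and it is the restriction of some $O\in O(n)$.

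So $\Phi=\cR_O$ on $\Sigma_\tau$ for $\tau>0$, and by continuity also on $\Sigma_0$. Both maps commute with translations and dilations, so they agree on all two-point measures. By Proposition \ref{prop:upgrade}, $\cR_O^{-1}\circ\Phi$ is the identity.
\end{proof}

\end{document}
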